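\documentclass[cleveref,thm-restate]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\newcommand{\dF}{d_\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{A Near-Linear-Time Approximation for the Fr\'echet Distance with a Singly-Exponential Factor}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Near-Linear Fr\'echet Approximation with a Singly-Exponential Factor}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
The Fr\'echet distance between two curves with $n$ vertices can be computed in roughly quadratic time.
Van der Horst and Ophelders showed that a $(3+\eps)$-approximation takes only $\tilde O(n^{5/3})$ time.
In Euclidean space of constant dimension, Huang, Wang, and Zhang then lowered the running time to $O(n^{1+\eps})$ for any fixed $\eps>0$, with a constant approximation factor of $\exp(\exp(O(\frac1\eps\log\frac1\eps)))$.

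We remove one exponential from this trade-off.
Our algorithm is deterministic, runs in $O(n^{1+\eps})$ time, and has approximation factor $\exp(O(\frac1\eps\log\frac1\eps))$.
The factor does not depend on the dimension, and the result holds for both the continuous and the discrete Fr\'echet distance.

Nesting approximate reachability structures ordinarily multiplies their approximation factors.
We avoid this by working in a restricted free space, in which every free point comes with a guarantee that much more accurate partial matchings exist nearby.
This free space obeys a triangle inequality, and each level of our recursion increases the factor in it by only a small additive term.
\end{abstract}

\section{Introduction}

The Fr\'echet distance compares two curves by traversing both from start to end and minimizing the largest distance between simultaneous positions.
For curves with $n$ and $m\le n$ vertices, it can be computed in $\tilde O(nm)$ time, in both the continuous~\cite{AG95} and the discrete setting~\cite{EM94}.
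Reductions from the orthogonal vectors problem give evidence that strongly-subquadratic algorithms cannot compute it exactly~\cite{Bri14}, or even within a factor below $3$~\cite{BOS19}.

Cheng, Huang, and Zhang~\cite{CHZ25} gave the first constant-factor approximation in strongly-subquadratic time, and Liu and Wang~\cite{LW26} improved both its factor and its running time.
Blank~\cite{Bla26} obtained the factor $3+\eps$ for curves of very different sizes.
Van der Horst and Ophelders~\cite{HO26} obtained this factor for all sizes, in $\tilde O(nm^{2/3})$ time.
They asked whether faster constant-factor deciders exist, and how the best exponent $\xi_\alpha$ of an $\alpha$-approximate decider depends on~$\alpha$.

Two later papers address this question.
For the discrete distance, Katz~\cite{Kat26} achieves the factor $2^{O(1/\gamma)}$ in $\tilde O(n^{3/2+\gamma})$ time.
Huang, Wang, and Zhang~\cite{HWZ26} achieve $O(n^{1+\eps})$ time for both distances, with a factor that is doubly exponential in $1/\eps$.
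\Cref{tab:results} lists these bounds.

\begin{table}[h]
\centering
\caption{\label{tab:results}Constant-factor approximations for curves with $n$ and $m\le n$ vertices in $\R^d$, for fixed $d$.}
\begin{tabular}{l|l|l|l}
Running time & Apx.\ factor & Remarks & Reference\\
\hline\rule{0pt}{2.6ex}%
$\tilde O(nm^{0.99})$ & $7+\eps$ & randomized & \cite{CHZ25}\\
$\tilde O(nm^{8/9})$ & $5+\eps$ & randomized & \cite{LW26}\\
$\tilde O(n+m^2)$ & $3+\eps$ & & \cite{Bla26}\\
$\tilde O(nm^{2/3})$ & $3+\eps$ & & \cite{HO26}\\
$\tilde O(n^{3/2+1/(4r+2)})$ & $2^{r+1}-1+\eps$ & discrete & \cite{Kat26}\\
$O(n^{1+\eps})$ & $\exp(\exp(O(\frac1\eps\log\frac1\eps)))$ & & \cite{HWZ26}\\
\hline\rule{0pt}{2.6ex}%
$O(n^{1+\eps})$ & $\exp(O(\frac1\eps\log\frac1\eps))$ & & \cref{thm:main}
\end{tabular}
\end{table}

\subparagraph*{Results.}
For every fixed $d$ and $\eps\in(0,\frac12]$, we approximate the continuous and the discrete Fr\'echet distance in $\R^d$ within a factor $(1/\eps)^{O(1/\eps)}$, deterministically and in $O(n^{1+\eps})$ time.
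The factor is independent of $d$.
In terms of the question above, $\xi_\alpha\le 1+O(\log\log\alpha/\log\alpha)$, whereas the bound of~\cite{HWZ26} gives $1+O(\log\log\log\alpha/\log\log\alpha)$.
Our gain is in the trade-off between time and factor: we do not improve the exponent $5/3$ of~\cite{HO26} at the factor $3+\eps$ itself.

We build on the \emph{surrogates} of~\cite{HO26}.
A short part of one curve is replaced by a nearby subcurve of the other curve, after which reachability can be propagated using precomputed comparisons of that curve with itself.
As in~\cite{HWZ26}, we both find the surrogates and compute the self-comparisons recursively.
Suppose the recursive calls have factor $a$, and we look for matchings of cost $r$.
Then the surrogates have error $ar$, the self-comparisons are needed at radius $(a+1)r$, and the new factor exceeds $a^2$.
This squaring leads to a doubly-exponential factor.

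We instead look only for matchings of cost $r$ that are \emph{supported}: near each of their points, all short subcurves have surrogates with error $r/\Gamma$, for a large constant $\Gamma$.
The new factor is then only $a+O(a^2/\Gamma)$.
This is of use only if the matchings passed to recursive calls are again supported.
These matchings are compositions of a given matching with a computed one.
So support must be preserved under composition, which we prove in \cref{sec:free}, and the computed matchings must be supported, which we ensure in \cref{sec:decider}.
Both steps require matchings of bounded slope, and \cref{sec:slope} reduces the problem to that case.
\Cref{sec:optimization} derives the approximation algorithm, and \cref{sec:discussion} compares it with earlier work.

\section{Describing matchings}
\label{sec:prelim}

We work in Euclidean space $\R^d$ with $d$ fixed, on a real RAM with square roots and rounding.
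A \emph{curve} $X$ has its $i$-th vertex at \emph{position} $i$, starting from $0$.
In the continuous setting, positions are real numbers and $X$ is linear between consecutive vertices.
In the discrete setting, positions are integers.
We treat both settings at once, and write $X[x,x']$ for the subcurve between positions $x\le x'$.

\subparagraph*{Paths.}
A \emph{point} of $X\times Y$ is a pair $(x,y)$ of positions, called its \emph{column} and its \emph{row}.
A \emph{path} in $X\times Y$ is a polygonal path that is non-decreasing in both coordinates.
In the discrete setting, it is a sequence of points with steps $(1,0)$, $(0,1)$, and $(1,1)$.
Its \emph{cost} is the maximum of $\|X(x)-Y(y)\|$ over its points, and its \emph{width} and \emph{height} are its extents in the two coordinates.
The Fr\'echet distance $\dF(X,Y)$ is the least cost of a path from the pair of first positions to the pair of last positions.
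Swapping coordinates \emph{transposes} a point or path of $X\times Y$ into one of $Y\times X$.

Let $\pi_1$ be a path in $X\times Y$ from $(x,y)$ to $(x',y')$, and let $\pi_2$ be a path in $Z\times X$ from $(z,x)$ to $(z',x')$.
Traversing both with a common position on $X$ gives, in linear time, their \emph{composition}.
This is a path in $Z\times Y$ from $(z,y)$ to $(z',y')$, and each of its points $(w,v)$ \emph{comes from} points $(u,v)\in\pi_1$ and $(w,u)\in\pi_2$.

For $\lambda\ge1$, a path is \emph{$\lambda$-bounded} if any two of its points, with horizontal distance $\Delta_x$ and vertical distance $\Delta_y$, satisfy
\[
\Delta_x\le\lambda(\Delta_y+1)\qquad\text{and}\qquad\Delta_y\le\lambda(\Delta_x+1).
\]

\begin{lemma}\label{lem:bounded}
\begin{enumerate}
\item The composition of a $\lambda_1$-bounded and a $\lambda_2$-bounded path is $2\lambda_1\lambda_2$-bounded.
\item A concatenation of $q$ paths, each $\lambda$-bounded, is $q\lambda$-bounded.
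\item A concatenation of any number of $\lambda$-bounded paths is $2\lambda$-bounded, provided that all but the first and last have height at least $2\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows by substituting one bound into the other.
If the part between two points spans $q$ of the concatenated paths, then $\Delta_x\le\lambda(\Delta_y+q)$ and $\Delta_y\le\lambda(\Delta_x+q)$, which gives the second claim.
In the third claim, each of the $q-2$ inner paths has height and width at least $1$, so $q\le\min\{\Delta_x,\Delta_y\}+2$.
\end{proof}

\subparagraph*{Relations.}
We record which columns of one row are connected to which columns of another row.
A \emph{staircase relation} is a set
\[
\calR=\{(p,p')\in D\times D'\mid \lo(p)\le p'\le\hi(p)\},
\]
where $D$ and $D'$ are finite sets of reals, and $\lo$ and $\hi$ are non-decreasing functions on $D$.
We store it by listing $D$, $D'$, $\lo$, and $\hi$, after discarding elements that occur in no pair.
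Its \emph{size} is $|D|+|D'|$.
The image or preimage of a set under $\calR$ can be computed by sorting and scanning.
This representation is a variant of the reachability structure of Alt and Godau~\cite{AG95}, and similar ones appear in~\cite{HO26,HWZ26}.

\begin{lemma}\label{lem:relations}
The following operations take $O(N\log N)$ time on inputs of total size $N$.
\begin{enumerate}
\item Computing the composition of two staircase relations, which is again a staircase relation.
\item Computing a staircase relation, called the \emph{closure}, that contains the union of given staircase relations and has the following property.
If every given pair $(p,p')$ is joined by a path from $(p,y)$ to $(p',y')$, then every pair in the closure is joined by a concatenation of at most four subpaths of these paths.
The given pairs needed for this can be found in the same time bound.
\end{enumerate}
\end{lemma}
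\begin{proof}
For the composition, let $W=D_1'\cap D_2$.
For each $p\in D_1$ for which $W\cap[\lo_1(p),\hi_1(p)]$ is non-empty, let $u(p)$ and $v(p)$ be the minimum and maximum of this set.
Both are non-decreasing in $p$.
Let $D''$ be the image of $W$ under the second relation.
We claim that $p$ is related to $p''$ exactly if $p''\in D''$ and $\lo_2(u(p))\le p''\le\hi_2(v(p))$.
These conditions are clearly necessary.
Conversely, suppose they hold, and let $w\in W$ be related to $p''$.
If $u(p)\le w\le v(p)$, then $p$ is related to $w$.
If $w<u(p)$, then $\lo_2(u(p))\le p''\le\hi_2(w)\le\hi_2(u(p))$, so $u(p)$ is related to $p''$.
The case $w>v(p)$ is symmetric.

For the closure, let $D$ and $D'$ be the projections of the union.
Let $\lo(p)$ be the least $c'$ over all given pairs $(c,c')$ with $c\ge p$.
Let $\hi(p)$ be the largest $f'$ over all given pairs $(f,f')$ with $f\le p$.
Consider two paths between the same two rows, where one starts weakly to the left of the other and ends weakly to its right.
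They share a point, also in the discrete setting, and so we can exchange their endings.

Now let $(p,p')$ lie in the closure.
Take a given path that starts at $p$.
If it ends to the left of $p'$, exchange endings with the path that defines $\hi(p)$.
We obtain a path that starts at $p$ and ends weakly to the right of $p'$.
In the same way, a given path that ends at $p'$ and the path that defines $\lo(p)$ yield a path that starts weakly to the right of $p$ and ends at $p'$.
A final exchange joins $p$ to $p'$.
\end{proof}

\section{Bounding the slope}
\label{sec:slope}

In this section we simplify the input curves so that, if they are close, they are matched by a bounded path.
We use that the number of pieces needed to simplify a subcurve at one scale bounds the number needed for any nearby subcurve at a slightly larger scale.
Greedy simplification with exponential search, and comparisons of this kind, go back to Agarwal, Har-Peled, Mustafa, and Wang~\cite{AHMW05}.
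We combine many scales, sampling the finer ones more sparsely.

The \emph{thickness} of a curve is its least Fr\'echet distance to a line segment or, in the discrete setting, to a single point.
Passing to a subcurve does not increase thickness.
The thicknesses of two curves differ by at most their Fr\'echet distance.

\begin{lemma}\label{lem:slope}
Let $L$ be a fixed positive integer, let $\delta>0$, and let $s\ge2$ be an integer with $s^L\ge n$.
Given curves $\sigma$ and $\tau$ with at most $n$ vertices, we can compute in $O(n\log n)$ time curves $\sigma'$ and $\tau'$ with at most $n$ vertices, such that:
\begin{enumerate}
\item $\dF(\sigma,\sigma')$ and $\dF(\tau,\tau')$ are at most $(4L+2)\delta$.
\item If $\dF(\sigma,\tau)\le\delta$, then $\sigma'$ and $\tau'$ are matched, from start to end, by a $12Ls$-bounded path of cost at most $(8L+5)\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
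For $1\le i\le L$, we use a linear-time test that accepts a subcurve of thickness at most $2i\delta$ and rejects one of thickness more than $(2i+1)\delta$.
Take $\delta$-nets of the balls of radius $2i\delta$ around the two endpoints of the subcurve; these have constant size.
Accept if some segment between the two nets (or, in the discrete setting, some net point) is within Fr\'echet distance $(2i+1)\delta$ of the subcurve.
Each candidate is tested in linear time~\cite{AG95}.

For each $i$, we greedily split each curve $X$ into \emph{$i$-blocks}.
Exponential and binary search find a next block that is accepted, and that either ends the curve or is rejected when extended by one vertex.
Consecutive blocks share a vertex in the continuous setting, and are disjoint in the discrete setting.
The $0$-blocks are the single edges or vertices, respectively.
Let $B_i(X)$ be the sequence of first positions of the $i$-blocks.
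Every $i$-block has thickness at most $(2i+1)\delta$.
For $i\ge1$, any subcurve that contains three positions of $B_i(X)$ contains a rejected subcurve, so it has thickness more than $2i\delta$.

For $0\le i\le L$, select every $s^{L-i}$-th element of $B_i(X)$, starting with the first.
Split $X$ into \emph{parts} that begin at the selected positions.
Each part lies within one $L$-block, so it has thickness at most $(2L+1)\delta$.
Obtain $X'$ by replacing each part by the segment between its endpoints or, in the discrete setting, by its first vertex.
Each part is within Fr\'echet distance $(4L+2)\delta$ of its replacement, which proves the first claim.

Now fix a path of cost at most $\delta$ that matches $\sigma$ and $\tau$, and write $\{X,Y\}=\{\sigma,\tau\}$.
For $i<L$, the subcurve of $Y$ matched to an $i$-block of $X$ has thickness at most $2(i+1)\delta$.
It therefore contains at most two positions of $B_{i+1}(Y)$.
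A part of $X$ is covered by $s^{L-i}$ or fewer $i$-blocks.
So the interval $J$ of $Y$ matched to this part contains at most $2s^{L-i}$ positions of $B_{i+1}(Y)$, of which at most $2s+1$ are selected from that sequence.
Only one position is selected from $B_0(Y)$, since $s^L\ge n$.
Hence $J$ meets at most $L(2s+1)+2\le6Ls$ parts of $Y$.

Compose the path with the part-by-part matchings to $\sigma'$ and $\tau'$.
The result has cost at most $(8L+5)\delta$.
If two of its points differ by $\Delta$ in one coordinate, then the path between them involves at most $\Delta+2$ parts of that curve.
It thus involves at most $6Ls(\Delta+2)\le12Ls(\Delta+1)$ consecutive parts of the other curve.
\end{proof}

\section{Restricting the free space}
\label{sec:free}

Fix the number of levels $K\ge1$, and let $s\ge16$ and $t\ge2$ be integers that we choose in \cref{sub:together}.
Define
\[
\Gamma=25K,\qquad \rmax=5\Gamma^{K+1},\qquad U=s^{\rmax},\qquad g_k=2Ut^k,\qquad h_k=U^2g_k\qquad(0\le k\le K).
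\]
Eventually $t$ will be about $n^{1/K}$, and $U$ a small power of $t$.
From now on, every curve is extended to all positive and negative positions by repeating its first and last vertex.

The following definition is by induction on $k$.
A point is supported if the rows around it can be matched piece by piece, in order, to columns around it.

\begin{definition}\label{def:free}
Let $r,\rho>0$, and let $(x,y)$ be a point of $X\times Y$.
\begin{itemize}
\item The point is \emph{$(0,r)$-free} if $\|X(x)-Y(y)\|\le r$.
\item A path is \emph{$(k,r)$-valid} if it is $s^r$-bounded and all its points are $(k,r)$-free.
\item For $k\ge1$, write $\lambda=s^\rho$.
The point is \emph{$(k,\rho)$-supported} if there is a non-decreasing map $\mu$ from the rows $v$ with $|v-y|\le Uh_k/\lambda$ to columns, such that for each such $v$:
\begin{description}
\item[(S1)] $|\mu(v)-x|\le\lambda(|v-y|+h_k)$;
\item[(S2)] some $(k-1,\rho)$-valid path in $X\times Y$ visits all rows within distance $Uh_{k-1}/\lambda$ of $v$, and contains a point $(u,v)$ with $|u-\mu(v)|\le\lambda h_{k-1}$.
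\end{description}
\item For $k\ge1$, the point is \emph{$(k,r)$-free} if it is $(k-1,r)$-free, and both the point and its transpose are $(k,r/\Gamma)$-supported.
\end{itemize}
\end{definition}

We call $r$ and $\rho$ \emph{radii}.
Each of these properties is preserved when the radius increases.
Being free and being valid are preserved under transposition, and when $k$ decreases.
In particular, a $(k,r)$-valid path has cost at most $r$.

Conversely, a cheap bounded path supports itself, at the price of a factor $\Gamma$ per level.

\begin{lemma}\label{lem:self}
Let $\pi$ be an $s^2$-bounded path of cost at most $1$ that is infinite in both directions.
Then $\pi$ is $(k,r)$-valid for all $r\ge2\Gamma^k$.
\end{lemma}
\begin{proof}
This is clear for $k=0$.
For $k\ge1$, let $\rho=r/\Gamma\ge2\Gamma^{k-1}$.
By induction, $\pi$ is $(k-1,\rho)$-valid.
Let $\mu(v)$ be the least column of $\pi$ in row $v$.
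For any point of $\pi$, condition (S1) holds because $\pi$ is $s^2$-bounded and $s^\rho\ge s^2$, and $\pi$ itself satisfies (S2).
The same argument applies to the transpose of $\pi$.
\end{proof}

Next we prove a triangle inequality.
It is essential that the two radii are added without being multiplied by a constant.

\begin{lemma}\label{lem:triangle}
Let $r=r_1+r_2+\Gamma^k\le\rmax$.
The composition of a $(k,r_1)$-valid path and a $(k,r_2)$-valid path is $(k,r)$-valid.
\end{lemma}
\begin{proof}
The composition is $s^r$-bounded by \cref{lem:bounded}.
We show by induction on $k$ that if $(x,y)$ is $(k,r_1)$-free in $X\times Y$ and $(z,x)$ is $(k,r_2)$-free in $Z\times X$, then $(z,y)$ is $(k,r)$-free in $Z\times Y$.
For $k=0$, this is the triangle inequality.
For $k\ge1$, the point $(z,y)$ is $(k-1,r)$-free by induction.
By symmetry, it remains to show that $(z,y)$ is $(k,r/\Gamma)$-supported.

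Let $\lambda_i=s^{r_i/\Gamma}$, $\lambda=s^{r/\Gamma}$, and $h=h_{k-1}$, so that $s\lambda_1\lambda_2\le\lambda\le U$.
Let $\mu_1$ and $\mu_2$ be the maps that support $(x,y)$ and $(z,x)$, and let $\mu=\mu_2\circ\mu_1$.
Consider a row $v$ with $|v-y|\le Uh_k/\lambda$.
Then
\[
|\mu_1(v)-x|\le\lambda_1(Uh_k/\lambda+h_k)\le2\lambda_1Uh_k/\lambda\le Uh_k/\lambda_2,
\]
so $\mu(v)$ is defined.
The map $\mu$ is non-decreasing, and it satisfies (S1) because
\[
|\mu(v)-z|\le\lambda_2\bigl(\lambda_1(|v-y|+h_k)+h_k\bigr)\le\lambda(|v-y|+h_k).
\]

For (S2), let $\ell=Uh/\lambda\ge h$.
Let $\pi_1$ be the path that (S2) gives for $\mu_1$ and row $v$, restricted to the rows within distance $\ell$ of $v$.
Its columns lie within distance
\[
\lambda_1h+\lambda_1(\ell+1)\le3\lambda_1\ell\le Uh/\lambda_2
\]
of $\mu_1(v)$.
Hence the path $\pi_2$ that (S2) gives for $\mu_2$ and row $\mu_1(v)$ visits all these positions of $X$.
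Compose $\pi_1$ with the corresponding subpath of $\pi_2$.
The result visits all rows within distance $\ell$ of $v$.
It is $(k-1,r/\Gamma)$-valid by induction, since $r/\Gamma=r_1/\Gamma+r_2/\Gamma+\Gamma^{k-1}$.
Any point $(w,v)$ on it comes from points $(u,v)\in\pi_1$ and $(w,u)\in\pi_2$.
We have $|u-\mu_1(v)|\le\lambda_1h+\lambda_1\le2\lambda_1h$, and therefore
\[
|w-\mu(v)|\le\lambda_2h+\lambda_2(2\lambda_1h+1)\le4\lambda_1\lambda_2h\le\lambda h.\qedhere
\]
\end{proof}

\section{A near-linear approximate decider}
\label{sec:decider}

Given $\delta>0$, an \emph{$\alpha$-approximate decider} for curves $\sigma$ and $\tau$ makes one of the statements $\dF(\sigma,\tau)>\delta$ and $\dF(\sigma,\tau)\le\alpha\delta$, and its statement is true.
We build one from a data structure that approximates reachability by valid paths within a factor $4$.
\Cref{sub:tiles} specifies this structure and constructs it for level $0$.
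\Cref{sub:surrogates,sub:queries} construct level $k$ from level $k-1$, and \cref{sub:together} derives the decider.

\subsection{A data structure for tiles}
\label{sub:tiles}

In the continuous setting, subdivide each edge evenly into the fewest pieces of length at most $1$.
The vertices and subdivision points are the \emph{portals} of the curve.
In the discrete setting, every position is a portal.
We write $\underline x$ for the last portal that is at most $x$.
Portals are not stored, since we only ever need those within distance $\rmax$ of a given point.
There are $O(\rmax)$ of these on each edge, and they can be computed directly.

A \emph{$k$-tile} is a rectangle $[x_0,x_0+2h_k]\times[y_0,y_0+g_k]$, where $x_0$ is a multiple of $h_k$ and $y_0$ is a multiple of $g_k$.
A radius $r$ is \emph{$k$-admissible} if
\[
\Gamma^{k+1}\le r\le(1+5/\Gamma)^{K-k}\,\Gamma^{K+1}.
\]
In that case $4r+1\le\rmax$, since $(1+5/\Gamma)^K\le e^{1/5}$.
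Moreover, for $k\ge1$, both $r/\Gamma$ and $(1+5/\Gamma)r$ are $(k-1)$-admissible.
Let $a_k=3+k/K$, so that $3\le a_k\le4$.

\begin{definition}\label{def:structure}
Consider a $k$-tile in $X\times Y$ and a $k$-admissible radius $r$.
A \emph{$k$-structure} for them is queried with rows $y\le y'$ of the tile.
It returns a staircase relation $\calR$ on the portals in the column range of the tile, with the following properties.
\begin{description}
\item[Completeness.] If a $(k,r)$-valid path in the tile leads from $(x,y)$ to $(x',y')$, then $(\underline x,\underline x')\in\calR$.
\item[Soundness.] For any $(p,p')\in\calR$, the structure can report a $(k,a_kr)$-valid path from $(p,y)$ to $(p',y')$.
\end{description}
\end{definition}

By soundness, the returned relation has size $O(\rmax h_k)$.
Each structure is built the first time it is needed, and is then kept in a dictionary.
Let $b_k$, $q_k$, and $w_k$ be bounds on the time to build a $k$-structure, to query it, and to report a path, with $q_k\ge h_k$.
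These bounds exclude the time spent building other structures, which we account for in \cref{sub:together}.
We write $f\lesssim f'$ if $f\le U^{O(1)}f'$ with an absolute constant in the exponent.
Our choice of $U$ will make this absorb $\log n$, as well as constants that depend on $K$ and $d$.

\begin{lemma}\label{lem:base}
There are $0$-structures with $b_0,q_0,w_0\lesssim1$.
\end{lemma}
\begin{proof}
We use no preprocessing.
Let $\lambda=s^r$ and $\beta=\lceil3\lambda\rceil$.
Cut $[y,y']$ into slabs at the multiples of $\beta$.
For a slab $[v,v']$, list the pairs of portals $p\le p'$ of the tile for which
\begin{itemize}
\item $\dF(X[p,p'],Y[v,v'])\le r+1$,
\item $p'-p\le\lambda(\beta+1)+1$, and
\item $p'-p\ge1$ if the slab has height $\beta$.
\end{itemize}
There are $U^{O(1)}$ candidates, and each is tested with the classical algorithm~\cite{AG95,EM94}.
Compose these lists explicitly, and return the closure of the resulting set of pairs.

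A $(0,r)$-valid path has width at most $\lambda(\beta+1)$ in any slab, and width at least $2$ in a slab of height $\beta$.
Rounding the endpoints of this part down to portals changes its width by less than $1$, and increases the Fr\'echet distance by at most $1$.
This proves completeness.

For soundness, consider a concatenation of paths for listed pairs.
Each has width at most $6\lambda^2$ and height at most $4\lambda$, and all but the first and last have width and height at least $1$.
So the concatenation is $12\lambda^2$-bounded, by the count in the proof of \cref{lem:bounded}.
After taking the closure, the paths are $48\lambda^2$-bounded, where $48\lambda^2\le s^{3r}$.
Their cost is at most $r+1\le3r$.
\end{proof}

We will query regions that are larger than a tile, as follows.

\begin{lemma}\label{lem:strip}
Let $r$ be $k$-admissible, let $I$ be an interval with integer endpoints, and let $y\le y'\le y+Uh_k$ be rows.
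A \emph{strip query} computes a staircase relation $\calR$ on the portals in $I$ with the following properties.
\begin{itemize}
\item If a $(k,r)$-valid path leads from $(x,y)$ to $(x',y')$ with $x,x'\in I$, then $(\underline x,\underline x')\in\calR$.
\item Every pair in $\calR$ is joined by a $(k,a_kr+1)$-valid path from row $y$ to row $y'$.
\end{itemize}
With $N=|I|/h_k+1$, it uses $\lesssim N$ structures, all for $k$-tiles that meet $I\times[y,y']$, and takes time $\lesssim Nq_k$.
Reporting a path takes time $\lesssim Nq_k+w_k$.
\end{lemma}
\begin{proof}
Cut $[y,y']$ at the multiples of $g_k$, into at most $U^3+2$ slabs.
For each slab, query the tiles in its row range that meet $I$, and take the closure of the answers.
Compose these closures, and restrict the result to $I\times I$.

Within one slab, a $(k,r)$-valid path has width at most $U(g_k+1)\le h_k$.
It therefore lies in one of the queried tiles, which proves the first property.
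Every returned pair is joined by a concatenation of one path per slab.
Each of these is $4s^{a_kr}$-bounded and consists of $(k,a_kr)$-free points.
As $g_k\ge2U$, the concatenation is $8s^{a_kr}$-bounded by \cref{lem:bounded}, which proves the second property.
To report this path, compute the successive images of the starting portal and trace back from the final portal.
This gives one pair per slab, for which we report and splice at most four paths.
\end{proof}

\subsection{Computing surrogates and certifying support}
\label{sub:surrogates}

In this section and the next, fix $k\ge1$, a $k$-admissible radius $r$, and a $k$-tile in $X\times Y$ with bottom-left corner $(x_0,y_0)$.
We abbreviate
\[
a=a_{k-1},\qquad \rho=r/\Gamma,\qquad \lambda=s^\rho,\qquad g=g_{k-1},\qquad h=h_{k-1}.
\]
Note that $\rho\ge\Gamma^k$ and $a\rho+3\le\rmax$; in particular $s^3\lambda\le U$.
Call a point \emph{near} if both of its coordinates are within $4h_k$ of those of $(x_0,y_0)$.
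All points of the tile are near.

We find surrogates with a cursor that only moves to the right, as in~\cite{HO26}.
The search uses the small radius $\rho$.
It also extends well beyond the tile, which allows it to certify support.

\begin{lemma}\label{lem:scan}
In time $\lesssim t(q_{k-1}+w_{k-1})$, a \emph{scan} either correctly reports that no near point is $(k,\rho)$-supported, or succeeds.
If it succeeds, then:
\begin{enumerate}
\item Every near point is $(k,a\rho+3)$-supported.
\item For every multiple $v$ of $g$ in $[y_0,y_0+g_k]$, the scan has stored a $(k-1,a\rho+2)$-valid path $\varphi_v$ that visits all rows in $[v,v+g]$.
\end{enumerate}
The scan uses $\lesssim t$ structures of level $k-1$ and radius $\rho$.
Their tiles, and the paths $\varphi_v$, lie within distance $O(Uh_k)$ of $(x_0,y_0)$.
\end{lemma}
\begin{proof}
Let $H=Uh_k/\lambda\ge s^3h_k$, let $\ell=\lfloor Uh/\lambda\rfloor$, and let $B(v)=9\lambda(|v-y_0|+h_k)$.
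We process the multiples $v$ of $g$ with $|v-y_0|\le H/2$ in increasing order.
We maintain an integer cursor $c$, initially $-\infty$.
On arriving at row $v$, set $c\gets\max\{c,\lfloor x_0-B(v)\rfloor\}$ and repeat the following steps.
\begin{enumerate}
\item If $c>x_0+B(v)$, stop and report that no near point is $(k,\rho)$-supported.
\item Make two strip queries of level $k-1$ and radius $\rho$ with $I=[c-3Uh,c+3Uh]$, one for the rows $[v-\ell,v]$ and one for the rows $[v,v+\ell]$.
Look for a portal $p$ with $|p-c|\le3\lambda h$ that ends a pair of the first relation and starts a pair of the second.
\item If there is no such portal, set $c\gets c+h$.
Otherwise, report the two paths, and let $\varphi_v$ be their concatenation.
Record $c_v=c$ and move on to the next row.
\end{enumerate}
Each path $\varphi_v$ is $(k-1,a\rho+2)$-valid by \cref{lem:strip,lem:bounded}.
Since $g_k\le H/2$ and $g\le\ell$, the second claim holds on success.
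There are at most $U^3t+1$ rows.
The cursor stays within $O(Uh_k)$ of $x_0$, so it advances by $h$ only $O(Ut)$ times.
This gives the bounds on time and on the structures used.

\proofsubparagraph{Stopping is correct.}
Suppose that a near point $(x,y)$ is $(k,\rho)$-supported by a map $\mu$.
Every processed row $v$ satisfies $|v-y|\le H/2+4h_k\le H$, so $\mu(v)$ is defined.
By (S1),
\[
|\mu(v)-x_0|\le\lambda(|v-y_0|+5h_k)+4h_k\le B(v).
\]
We claim that $c\le\mu(v)$ holds throughout, which implies that the scan never stops in the first step.
The inequality is preserved on arriving at a row, because $\mu$ is non-decreasing and $\mu(v)\ge x_0-B(v)$.
It remains to show that the cursor does not advance when $c\le\mu(v)<c+h$.
In that case, (S2) gives a $(k-1,\rho)$-valid path that visits the rows $[v-\ell,v+\ell]$, and contains a point $(u,v)$ with $|u-c|\le\lambda h+h$.
In these rows, its columns lie within $\lambda h+h+\lambda(\ell+1)\le3Uh$ of $c$.
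By \cref{lem:strip}, the portal $p=\underline u$ thus passes the test in the second step.

\proofsubparagraph{Success certifies support.}
Let $(x,y)$ be a near point, and let $\lambda'=s^{a\rho+3}\ge s^3\lambda$.
Consider a row $v'$ with $|v'-y|\le Uh_k/\lambda'\le H/s^3$.
Let $v$ be the largest multiple of $g$ that is at most $v'$.
Then $|v-y_0|\le H/s^3+4h_k+g\le H/2$, so row $v$ was processed.
Define $\mu(v')=c_v$; this map is non-decreasing.
It satisfies (S1), because
\[
|c_v-x|\le B(v)+1+4h_k\le9\lambda(|v'-y|+6h_k)+5h_k\le\lambda'(|v'-y|+h_k).
\]
For (S2) we use the path $\varphi_v$.
It visits all rows within distance $\ell-g\ge Uh/(2\lambda)\ge Uh/\lambda'$ of $v'$.
Its points in row $v'$ have columns within $3\lambda h+s^{a\rho+2}(g+1)\le\lambda'h$ of $c_v$.
\end{proof}

The proof of the stopping condition and of the first claim treats the two coordinates of a near point alike.
We can therefore also run the scan in $Y\times X$ around $(y_0,x_0)$, with the same conclusions for the transposes of the near points.

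\subsection{Answering queries through surrogates}
\label{sub:queries}

To build the $k$-structure, we first run both scans.
If either one stops, then no point of the tile is $(k,r)$-free, and we answer every query with the empty relation.
Assume from now on that both succeed.

Split the rows of the tile into $t$ \emph{windows} $[v,v+g]$.
For rows $y\le y'$ in the window $[v,v+g]$, let $(u,y)$ and $(u',y')$ be the first points of $\varphi_v$ in these rows.
The subcurve $X[u,u']$ serves as the surrogate of $Y[y,y']$.
Note that $u'-u\le U(g+1)\le h$.
Define $\calR[y,y']$ as the result of the strip query
\begin{center}
in $X\times X$, of level $k-1$ and radius $r+5\rho$, with $I=[x_0,x_0+2h_k]$ and rows $[u,u']$.
\end{center}
The radius equals $(1+5/\Gamma)r$, so it is $(k-1)$-admissible.

For arbitrary rows $y\le y'$ of the tile, cut $[y,y']$ at the window boundaries.
The answer to the query is the composition of the relations $\calR[\cdot,\cdot]$ of the resulting intervals.
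To compute it quickly, we store the relations of the $t$ full windows in the leaves of a balanced binary tree.
Each internal node stores the composition of the relations of its children.
A query then makes at most two strip queries, and composes their results with $O(\log t)$ stored relations.

\begin{lemma}\label{lem:step}
The above is a $k$-structure, with $q_k\lesssim tq_{k-1}$ and $b_k,w_k\lesssim t(q_k+w_{k-1})$.
\end{lemma}
\begin{proof}
We use that $a\le4$ and $4+\Gamma^{k-1}\le\Gamma^k\le\rho$.

For completeness, it suffices to consider a $(k,r)$-valid path in the tile from $(x,y)$ to $(x',y')$, with $y$ and $y'$ in one window $[v,v+g]$.
This path is also $(k-1,r)$-valid.
Compose it with the transpose of the subpath of $\varphi_v$ from $(u,y)$ to $(u',y')$.
The result is a path in $X\times X$ from $(x,u)$ to $(x',u')$.
By \cref{lem:triangle}, it is valid at level $k-1$ with radius
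\[
r+(a\rho+2)+\Gamma^{k-1}\le r+5\rho.
\]
Hence $(\underline x,\underline x')\in\calR[y,y']$ by \cref{lem:strip}.

For soundness, first let $(p,p')\in\calR[y,y']$, with $y$ and $y'$ in one window.
\Cref{lem:strip} gives a $(k-1,a(r+5\rho)+1)$-valid path in $X\times X$ from $(p,u)$ to $(p',u')$.
Composing it with the same subpath of $\varphi_v$ gives a path in $X\times Y$ from $(p,y)$ to $(p',y')$.
For a general query, we concatenate one such path per interval.
As $g\ge2U$, this adds at most $1$ to the radius, by \cref{lem:bounded}.
By \cref{lem:triangle}, the concatenation is therefore valid at level $k-1$ with radius
\[
\bigl(a(r+5\rho)+1\bigr)+(a\rho+2)+\Gamma^{k-1}+1\;\le\;ar+25\rho\;=\;(a+1/K)\,r\;=\;a_kr.
\]
Both endpoints of the concatenation lie in the tile, so all its points do.
By \cref{lem:scan}, these points and their transposes are $(k,a\rho+3)$-supported.
Since $\rho\ge25K$, we have $a\rho+3\le a_k\rho=a_kr/\Gamma$.
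The path is thus $(k,a_kr)$-valid.

A strip query as above takes time $\lesssim tq_{k-1}$, and all relations have size $\lesssim h_k=th$.
This gives the bound on $q_k$.
Building the structure takes two scans, $t$ strip queries, and $t-1$ compositions.
To report a path, we compute the relations of all intervals, of which there are at most $t$, and find one pair per interval by tracing images.
We then report the corresponding paths in $X\times X$, and compose them with the stored paths $\varphi_v$.
The sizes of all these paths are bounded by the time it took to report them.
\end{proof}

\subsection{Assembling the decider}
\label{sub:together}

By \cref{lem:base,lem:step} and induction, we have
\[
q_k\le U^{O(k+1)}t^k\qquad\text{and}\qquad b_k,w_k\le U^{O(k+1)}t^{k+1}.
\]
It remains to count the structures that are built.
The saving comes from the structures in $X\times X$, which lie near the diagonal and are shared between many tiles.

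\begin{lemma}\label{lem:total}
Building and querying the $K$-structure of radius $\Gamma^{K+1}$ for the tile with corner $(0,0)$ takes $U^{O(K)}t^{K+2}$ time in total, including all structures of lower levels.
\end{lemma}
\begin{proof}
Let $N_k$ be the number of $k$-structures that are built, so $N_K=1$.
A $k$-structure uses two kinds of $(k-1)$-structures.
The first kind is used by its two scans, and there are $\lesssim tN_k$ of these in total.

The second kind is used for the relations $\calR[y,y']$.
These structures belong to tiles in $X\times X$, where $X$ is one of the two input curves.
By \cref{lem:scan}, their rows lie within $O(Uh_k)$ of their columns.
In each step of the recursion from level $j$, both coordinates of a new tile are within $O(Uh_j)$ of a coordinate of the old one.
So all tiles lie within $O(Uh_K)$ of the origin.
The number of possible tiles of the second kind is therefore
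\[
O\!\left(\frac{Uh_K}{h_{k-1}}\cdot\frac{Uh_k}{g_{k-1}}\right)\lesssim t^{K-k+2}.
\]
Each radius gives rise to two radii one level down, so at most $2^K$ radii occur on any level.

Thus $N_{k-1}\lesssim tN_k+t^{K-k+2}$, and by induction $N_k\le U^{O(K)}t^{K-k+1}$.
The total time is $q_K+\sum_kN_kb_k\le U^{O(K)}t^{K+2}$.
\end{proof}

\begin{theorem}\label{thm:decider}
For every fixed $d$ and $K\ge2$, there is a deterministic $K^{O(K)}$-approximate decider for curves in $\R^d$ with at most $n$ vertices that runs in $O(n^{1+3/K})$ time.
The factor does not depend on $d$.
\end{theorem}
\begin{proof}
Let $C$ be an absolute integer constant for which the time in \cref{lem:total} is at most $U^{CK}t^{K+2}$.
Set
\[
t=\lceil n^{1/K}\rceil,\qquad s=\lceil t^{1/(CK\rmax)}\rceil,\qquad L=CK^2\rmax.
\]
Then $s^L\ge n$ and $U^{CK}=O(t)$.
We may assume that $n$ exceeds any given constant depending on $K$ and $d$, since otherwise we decide exactly.
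In particular $s\ge12L\ge16$, and $U$ exceeds $\log n$ and the constants absorbed by $\lesssim$.

Apply \cref{lem:slope} to obtain $\sigma'$ and $\tau'$, with last positions $x^*$ and $y^*$.
Choose the unit of length so that $(8L+5)\delta=1$.
Since $g_K\ge n$, the $K$-tile of $\sigma'\times\tau'$ with corner $(0,0)$ contains $(x^*,y^*)$.
Build its structure for the radius $\Gamma^{K+1}$, query it with the rows $0$ and $y^*$, and test whether the answer contains $(0,x^*)$.
This takes $O(n\log n+t^{K+3})=O(n^{1+3/K})$ time.

Suppose that $\dF(\sigma,\tau)\le\delta$.
Then \cref{lem:slope} gives an $s^2$-bounded path of cost at most $1$ from $(0,0)$ to $(x^*,y^*)$.
Extend it in both directions by diagonal rays.
As the extended curves are constant there, the path remains $s^2$-bounded and of cost at most $1$.
By \cref{lem:self}, it is $(K,\Gamma^{K+1})$-valid, so the answer contains $(0,x^*)$.
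If the pair is absent, we can thus report $\dF(\sigma,\tau)>\delta$.

If the pair is present, then $\dF(\sigma',\tau')\le4\Gamma^{K+1}$ by soundness.
Hence
\[
\dF(\sigma,\tau)\le\bigl(4\Gamma^{K+1}(8L+5)+8L+4\bigr)\,\delta=O(K^2\Gamma^{2K+2})\cdot\delta=K^{O(K)}\cdot\delta.\qedhere
\]
\end{proof}

\section{From deciding to approximating}
\label{sec:optimization}

We use the following special case of a result by van der Horst and Ophelders~\cite[Section~6]{HO26}.
Let $d$ and $\alpha$ be constants, and consider polylines or point sequences in $\R^d$ with at most $n$ vertices.
An $\alpha$-approximate decider with running time $T(n)$ then yields an $(\alpha+1)$-approximation of the Fr\'echet distance in $O(T(n)\log\log n+n)$ time.
Applying this to \cref{thm:decider} with $K=\lceil4/\eps\rceil$ gives our main result.

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $\eps\in(0,\frac12]$.
Given two curves in $\R^d$ with at most $n$ vertices each, we can deterministically approximate their continuous or discrete Fr\'echet distance within a factor $(1/\eps)^{O(1/\eps)}$ in $O(n^{1+\eps})$ time.
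The factor does not depend on $d$.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

Several parts of our algorithm come from earlier work.
Propagating reachability along surrogates was introduced by Cheng, Huang, and Zhang~\cite{CHZ25} and refined by Liu and Wang~\cite{LW26}.
Finding the surrogates with a monotone cursor, and comparing a curve with itself to propagate along them, is due to van der Horst and Ophelders~\cite{HO26}.
Searching for surrogates with an approximate recursive call appears in~\cite{HWZ26,Kat26}.
The closest work is that of Huang, Wang, and Zhang~\cite{HWZ26}, who also compute the self-comparisons recursively.

The new ingredients are the supported free space with its triangle inequality, the scan that certifies support, and the reduction to bounded slope on which both rely.
Together they let us search for surrogates at radius $r/\Gamma$ even inside self-comparisons, where $r$ already includes the errors of all higher levels.
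The factor of the data structure then stays below $4$ on all levels.
The remaining loss is incurred once, in \cref{lem:slope,lem:self}.

Our result has three limitations.
First, the approximation factor is large even for $\eps=\frac12$, and for small factors the algorithms of~\cite{HO26,Kat26} remain the fastest known.
Second, the constant hidden in our running time is doubly exponential in $1/\eps$, and exponential in $d$.
Third, we do not cover arbitrary metric spaces, as~\cite{HO26} does.
For the discrete distance, the only obstacle is the thickness test in \cref{lem:slope}, which needs a small additive error.

It remains open whether a factor polynomial in $1/\eps$ can be achieved in $O(n^{1+\eps})$ time, and whether $\xi_3<5/3$.

\end{document}
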